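\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\newcommand{\St}{\mathrm{St}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\title{The leading term of the codimension growth of affine PI algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

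\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a non-nilpotent affine PI algebra over a field of arbitrary characteristic. We prove that its codimensions satisfy $c_n(W)\simeq Cn^td^n$ with $d\in\mathbb N$ and $t\in\frac12\mathbb Z$, and we express all three invariants through a finite dimensional algebra with the same identities. The polynomial part $t$ comes from the top degree of certain spaces of proper generalized polynomials, and the constant $C$ from their dimensions. This proves Regev's conjecture for affine algebras in positive characteristic, extends Giambruno's formula $t=\frac{q-d}2+s$ to every characteristic, and gives an algebraic interpretation of the constant.
\end{abstract}

\section{Introduction}

Let $F$ be a field and let $W$ be an affine (finitely generated) associative $F$-algebra which satisfies a polynomial identity. No unit is assumed. Write $\Id(W)$ for its $T$-ideal of identities and $P_n$ for the space of multilinear polynomials in $n$ given variables. The $n$th codimension $c_n(W)$ is the dimension of $P_n(W)=P_n/(P_n\cap\Id(W))$. Regev \cite{Reg72} showed that these numbers grow at most exponentially. For characteristic zero he proposed the following description, in which $a_n\simeq b_n$ means $a_n/b_n\to1$.

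\begin{conjecture}[Regev]
If $W$ is not nilpotent, then $c_n(W)\simeq Cn^td^n$ for some $C>0$, $t\in\frac12\mathbb Z$ and $d\in\mathbb N$.
\end{conjecture}

A great deal is known in characteristic zero. Regev \cite{Reg84} settled the case of matrices. Giambruno and Zaicev \cite{GZ98} proved that the exponent $d$ exists and identified it as the dimension of a semisimple algebra. Berele and Regev \cite{BR} and Berele \cite{Ber} proved the conjecture for algebras with unit, and the estimate $c_n(W)=\Theta(n^td^n)$ holds without a unit \cite{GZ14}. For recent work on the case $d=1$ see \cite{CV,ICV}. Aljadeff, Janssens and Karasik \cite{AJK} then found the meaning of $t$. Confirming a conjecture of Giambruno, they showed that $t=\frac{q-d}2+s$ for a basic algebra with $q$ simple components and radical of nilpotency degree $s+1$. For other affine algebras one first passes to a PI equivalent product of basic algebras.

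These results give no general formula for $C$. They also rest on the ordinary character theory of $S_n$, and we know of no counterpart for $t$ or $C$ in positive characteristic. The present article supplies both. Codimensions do not change under extension of scalars, so we take $F$ algebraically closed. Our starting point is Kemer's theorem, which is valid in any characteristic.

\begin{theorem}[Kemer \cite{Kem}]\label{kemer}
An affine PI algebra over an infinite field has the same identities as some finite dimensional algebra.
\end{theorem}

So let $A=A_{ss}\oplus J$ be a Wedderburn--Malcev decomposition of a non-nilpotent finite dimensional algebra, and let $A_1,A_2,\ldots$ be the simple components of $A_{ss}$. A product of distinct components is \emph{admissible} if they can be ordered so that $A_{i_1}JA_{i_2}\cdots JA_{i_r}\ne0$. Let $d$ be the largest dimension of an admissible product. Let $\mathcal B$ be a set of representatives for the isomorphism classes of admissible products of dimension $d$.

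Take $B=M_{d_1}(F)\times\cdots\times M_{d_q}(F)\in\mathcal B$. In Definition \ref{def:proper} we introduce a finite dimensional space $\Gamma_j(B)$ for every $j\ge0$. Roughly, it consists of the multilinear polynomials of degree $j$ with coefficients from $B$, viewed as functions on $A$, which involve every factor of $B$ and vanish as soon as one argument lies in $B$. Only finitely many of these spaces are nonzero. Put
\[
s(B)=\max\{j:\Gamma_j(B)\ne0\},\quad \gamma(B)=\dim\Gamma_{s(B)}(B),\quad t(B)=\frac{q-d}2+s(B).
\]
Two further quantities depend only on the sizes $d_i$. One is the group $\Sigma(B)$ of permutations $\pi\in S_q$ with $d_{\pi(i)}=d_i$ for all $i$. The other is the number
\[
\alpha(B)=\prod_{i=1}^q\alpha_{d_i}\Bigl(\frac{d_i^2}{d}\Bigr)^{\frac{1-d_i^2}2},\qquad
\alpha_k=(2\pi)^{\frac{1-k}2}\,2^{\frac{1-k^2}2}\,k^{\frac{k^2}2}\,\prod_{j=1}^{k-1}j!.
\]

\begin{theorem}\label{main}
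Let $W$ be a non-nilpotent affine PI algebra over any field. Let $A$ be a finite dimensional algebra over the algebraic closure with the same multilinear identities. Then $c_n(W)\simeq Cn^td^n$, where $d$ is as above and
\[
t=\max_{B\in\mathcal B}t(B),\qquad
C=\sum_{\substack{B\in\mathcal B\\ t(B)=t}}\frac{\gamma(B)\,\alpha(B)}{|\Sigma(B)|\;s(B)!\;d^{\,s(B)}}.
\]
\end{theorem}

No decomposition into basic algebras is needed: the integers $s(B)$ and $\gamma(B)$ are found by linear algebra in degrees below the nilpotency degree of $J$. The following consequences hold in every characteristic.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $A$ be a non-nilpotent basic algebra with $q$ simple components, $\dim A_{ss}=d$ and radical of nilpotency degree $s+1$. Then
\[
c_n(A)\simeq\frac{\gamma(A_{ss})\,\alpha(A_{ss})}{|\Sigma(A_{ss})|\;s!\;d^{\,s}}\;n^{\frac{q-d}2+s}\,d^n .
\]
\item For the block triangular algebra $A=UT(d_1,\ldots,d_q)$ and $d=\sum d_i^2$,
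\[
c_n(A)\simeq\alpha(A_{ss})\,d_1^2\cdots d_q^2\;n^{\frac{q-d}2+q-1}\,d^{\,n-q+1}.
\]
In particular $c_n(M_k(F))\simeq\alpha_k\,n^{(1-k^2)/2}k^{2n+2}$.
\item A pair $(d,t)$ belongs to some affine PI algebra if and only if $d$ is a sum of $q\ge1$ positive squares and $t=\frac{q-d}2+s$ for some integer $s\ge q-1$.
\end{enumerate}
\end{corollary}

We compare ordinary polynomials with those generalized polynomials which are invariant under $\Aut(B)$. In positive characteristic, taking invariants is not an exact functor. The key lemma says that it becomes exact asymptotically after tensoring with high powers of $B$, and that the number of invariants then depends only on the dimension of the module. This replaces the cocharacter, and it allows us to match the two bounds with no loss in the constant.

Several ideas come from earlier work. The spaces $\Gamma_j(B)$ generalize the proper polynomials in Drensky's formula $c_n=\sum_j\binom nj\gamma_j$ \cite{Dre}. Codimensions of generalized identities were studied by Gordienko \cite{Gor}. Alternating sets of sizes $d$ and $d+1$ are Kemer's device, and absorbing traces into them is due to Razmyslov and Zubrilin; see \cite{KKR}. As in \cite{AJK}, the factor $n^s$ is obtained by varying the positions of the radical variables. The principle that a high tensor power consists mostly of well behaved summands is familiar from the study of growth in tensor categories \cite{CEO}. Affineness is used only through Theorem \ref{kemer}, and we prove nothing about algebras whose multilinear identities are not those of an affine algebra.

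Section \ref{sec:proper} introduces the spaces $\Gamma_j(B)$ and computes them in examples. The upper bound, together with the key lemma, is in subsection \ref{sec:upper}. Subsection \ref{sec:lower} contains the lower bound and completes the proof.

\begin{notation}
From now on $F$ is algebraically closed, of characteristic $p\ge0$, and $A=A_{ss}\oplus J$ is finite dimensional and not nilpotent. We write $\nu$ for the least positive integer with $J^\nu=0$. The algebra obtained from $R$ by adjoining a new unit is $R^+$. The unit of $A_i$ is $\epsilon_i$, and $\epsilon_0=1-\sum_{i\geq1}\epsilon_i\in A^+$. A multilinear map is \emph{alternating} in a set of variables if it vanishes whenever two of them take the same value. By $\Alt_X$ we denote the signed sum over all permutations of the variables $X$.
\end{notation}

\section{Proper generalized polynomials}\label{sec:proper}

\subsection{Preliminaries}

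We shall use the following observation more than once. Suppose a nonzero product in $A^+$ contains each $\epsilon_i$, $i\in I$, as a factor, where $0\notin I\neq\emptyset$. Then $\prod_{i\in I}A_i$ is admissible. To see this, mark one occurrence of each $\epsilon_i$ and note that $\epsilon_iA^+\epsilon_{i'}\subseteq J$ for $i\ne i'$.

Fix $B=B_1\times\cdots\times B_q\in\mathcal B$ with $B_i=M_{d_i}(F)$. Let $e_i$ be the unit of $B_i$, and put $e_0=1-\sum_{i\geq1} e_i\in B^+$ and $B_0=Fe_0$. Let $E(B)$ be the set of all isomorphisms $\phi$ from $B$ onto a product of simple components of $A_{ss}$. Each $\phi$ extends to a unital homomorphism $B^+\to A^+$. We put $A_\phi=\phi(B)+J$.

A \emph{generalized polynomial} is an element of the unital free product of $B^+$ with a free algebra. Those which are multilinear in $y_1,\ldots,y_j$ are spanned by the monomials
\[
b_0\,y_{\sigma(1)}\,b_1\cdots y_{\sigma(j)}\,b_j,\qquad \sigma\in S_j,\quad b_a\in B_{i_a},\quad 0\le i_a\le q .
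\]
Such a monomial is \emph{full} if each of $1,\ldots,q$ occurs among $i_0,\ldots,i_j$. Applying $\phi\in E(B)$ to the coefficients of a multilinear generalized polynomial $\xi$ gives a multilinear function $\xi^\phi$ on $A_\phi$, with values in $A^+$.

\begin{definition}\label{def:proper}
Let $Q_j(B)$ be the span of the full monomials in $y_1,\ldots,y_j$, modulo the elements $\xi$ with $\xi^\phi=0$ for all $\phi\in E(B)$. An element $\xi\in Q_j(B)$ is \emph{proper} if, for every $\phi\in E(B)$, the function $\xi^\phi$ vanishes whenever one of its arguments lies in $\phi(B)$. The proper elements form the subspace $\Gamma_j(B)$.
\end{definition}

\begin{lemma}\label{finite}
A proper element $\xi$ is determined by the values of the functions $\xi^\phi$ on $J$. We have $\Gamma_{q-1}(B)\ne0$ and $\Gamma_j(B)=0$ for $j\ge\nu$. Hence $q-1\le s(B)<\nu$.
\end{lemma}

\begin{proof}
The first claim follows from multilinearity and $A_\phi=\phi(B)\oplus J$. It implies the vanishing for $j\ge\nu$. Since $B$ is isomorphic to an admissible product, for a suitable ordering of its factors the monomial $e_{i_1}y_1e_{i_2}\cdots y_{q-1}e_{i_q}$ is nonzero in $Q_{q-1}(B)$. It is proper because $e_iBe_{i'}=0$ for $i\ne i'$.
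\end{proof}

The group $G=\Aut(B)$ acts on generalized polynomials through their coefficients, and $(g\xi)^\phi=\xi^{\phi\circ g}$. So it acts on $Q_j(B)$ and on $\Gamma_j(B)$. The group
\[
H=SL_{d_1}(F)\times\cdots\times SL_{d_q}(F)
\]
acts on $B$ by conjugation, and $G$ is the semidirect product of the image of $H$ with the group $\Sigma=\Sigma(B)$ permuting the factors.

We call a finite dimensional rational $H$-module \emph{adjoint} if its weights lie in the root lattice. All subquotients of sums of tensor powers of $B^+$ and $B^*$ are adjoint, in particular $\Gamma_j(B)$. For a module $N$ over $G$ or $H$ we write
\[
N\langle n\rangle=\Hom(B^{\otimes n},N)
\]
for the module of multilinear maps $B^n\to N$.

\subsection{Examples}\label{sec:examples}

\subsubsection{Local and triangular algebras}

If $A=F\oplus J$ has a unit, then $B=F$. The space $\Gamma_j(B)$ consists of the multilinear polynomials, modulo $\Id(A)$, which vanish when any variable is set equal to $1$. These are the usual proper polynomials, and Theorem \ref{main} returns the top term of Drensky's formula.

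Next let $A=UT(d_1,\ldots,d_q)$. Here $\mathcal B=\{B\}$ with $B=A_{ss}$, and $\nu=q$, so $s(B)=q-1$. A full monomial of degree $q-1$ has exactly one coefficient from each $B_i$, and hence is proper. It is nonzero under $\phi$ only if $\phi$ sends its coefficients, read from left to right, into the first, second, \ldots\ diagonal block. This leaves $|\Sigma|$ orders for the factors and $(q-1)!$ orders for the variables. Evaluating the variables on matrix units of the blocks just above the diagonal shows that these choices give independent copies of $B_1\otimes\cdots\otimes B_q$. Thus
\begin{equation}\label{UT}
\gamma(B)=|\Sigma|\,(q-1)!\;d_1^2\cdots d_q^2 .
\end{equation}

More generally, given $s\ge q-1$, take the subalgebra of $UT(d_1,\ldots,d_q,1,\ldots,1)$, with $s+1$ blocks in all, in which the last $s+1-q$ diagonal blocks are zero. Again $\mathcal B=\{B\}$ with $B=A_{ss}$, and $\nu=s+1$. The monomial in $y_1,\ldots,y_s$ with successive coefficients $e_1,\ldots,e_q,e_0,\ldots,e_0$ is proper and nonzero. So $s(B)=s$.

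\subsubsection{Basic algebras}

Put $s=\nu-1$. In any characteristic, we call $A$ \emph{basic} if for every $\mu$ it has a multilinear nonidentity which alternates in $\mu$ disjoint sets of size $\dim A_{ss}$ and in $s$ further disjoint sets of size $\dim A_{ss}+1$. In characteristic zero this agrees with the notion used in \cite{AJK}, by the theorem of Kemer recalled in Section 2 of that paper.

\begin{lemma}\label{basic}
If $A$ is basic, then $\mathcal B=\{A_{ss}\}$ and $s(A_{ss})=\nu-1$.
\end{lemma}

\begin{proof}
Take such a nonidentity with $\mu=1$, and a nonzero evaluation in which every value lies in $J$ or in a simple component. Each of the $s$ larger sets contains a radical value. Since $J^{s+1}=0$, each contains exactly one, and all other values are semisimple. The smaller set is therefore evaluated on a basis of $A_{ss}$. It meets every component, so $A_{ss}$ is admissible and $\mathcal B=\{A_{ss}\}$.

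Keep the semisimple values as coefficients and leave the other $s$ variables free. The resulting generalized polynomial is a sum of full monomials and is nonzero in $Q_s(A_{ss})$. It is proper because of the larger sets. Now apply Lemma \ref{finite}.
\end{proof}

\section{Regev's conjecture}

For $B\in\mathcal B$ put
\[
\omega_n(B)=\alpha(B)\,n^{\frac{q-d}2}d^n,
\]
and let
\begin{equation}\label{Lambda}
\Lambda_n=\sum_{B\in\mathcal B}\frac{\gamma(B)}{|\Sigma(B)|}\binom n{s(B)}\,\omega_{n-s(B)}(B).
\end{equation}
Then $\Lambda_n\simeq Cn^td^n$ with $C$ and $t$ as in Theorem \ref{main}. We show that $\Lambda_n$ bounds $c_n(A)$ asymptotically, first from above and then from below. When $B$ is fixed we drop it from the notation.

\subsection{Upper bound}\label{sec:upper}

\subsubsection{Some reductions}

\begin{lemma}\label{red1}
$c_n(A)\le\sum_{B\in\mathcal B}\dim Q_n(B)^{\Aut(B)}+O\bigl(n^\nu(d-1)^n\bigr)$.
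\end{lemma}

\begin{proof}
Let $f\in P_n$ and $B\in\mathcal B$. Insert $1=e_0+\cdots+e_q$ at both ends of each monomial of $f$ and between any two adjacent variables, expand, and keep the full monomials. This gives a $G$-invariant element $f_B\in Q_n(B)$. Suppose $a_k\in\phi(e_{l_k})A_\phi\,\phi(e_{r_k})$ for $k=1,\ldots,n$. Then
\begin{equation}\label{fullpart}
f_B^\phi(a_1,\ldots,a_n)=
\begin{cases}
f(a_1,\ldots,a_n)&\text{if each of $1,\ldots,q$ is some $l_k$ or $r_k$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $f_B=0$ for $f\in\Id(A)$. So $f\mapsto(f_B)_B$ is defined on $P_n(A)$, and it remains to bound its kernel.

Choose a basis of $A$ whose members lie in the spaces $A_i$ and $\epsilon_l J\epsilon_r$. For an $n$-tuple $a$ of basis elements, let $I$ be the set of nonzero indices $i,l,r$ that occur. If $f(a)\ne0$, then fewer than $\nu$ entries of $a$ are radical, and $A_I=\prod_{i\in I}A_i$ is admissible or zero. If $\dim A_I=d$, then $A_I=\phi(B)$ for some $B\in\mathcal B$ and $\phi\in E(B)$, and $f(a)=f_B^\phi(a)$ by \eqref{fullpart}. An element of the kernel is therefore determined by its values on the tuples with $\dim A_I\le d-1$ and fewer than $\nu$ radical entries. There are $O(n^\nu(d-1)^n)$ such tuples.
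\end{proof}

\begin{lemma}\label{red2}
$\dim Q_n(B)^G\le\sum_{j=0}^{s(B)}\binom nj\dim\Gamma_j(B)\langle n-j\rangle^G$ for $n\ge s(B)$.
\end{lemma}

\begin{proof}
Let $S\subseteq\{1,\ldots,n\}$ have $j$ elements. Substituting an element of $B$ for a variable which stands between coefficients from $B_i$ and $B_{i'}$ gives zero unless $i=i'$. So such substitutions preserve the span of the full monomials. Performing them on all variables outside $S$ defines a $G$-map
\[
Q_n(B)\to Q_j(B)\langle n-j\rangle,\qquad \xi\mapsto\xi_S .
\]
Let $\mathcal F^j$ consist of those $\xi\in Q_n(B)^G$ with $\xi_S=0$ whenever $|S|<j$. Then $\mathcal F^0=Q_n(B)^G$ and $\mathcal F^{n+1}=0$. If $\xi\in\mathcal F^j$ and $|S|=j$, the values of $\xi_S$ are proper, because one more substitution from $B$ gives zero. Hence $\xi\mapsto(\xi_S)_{|S|=j}$ embeds $\mathcal F^j/\mathcal F^{j+1}$ in a sum of $\binom nj$ copies of $\Gamma_j(B)\langle n-j\rangle^G$.
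\end{proof}

\subsubsection{The key lemma and upper bound}

Let $H_c=SU(d_1)\times\cdots\times SU(d_q)$, with its Haar probability measure. The formal character of a finite dimensional $H$-module $N$ is invariant under the Weyl group. It therefore defines a continuous class function $\ch N$ on $H_c$, and $|\ch N|\le\dim N$. Call $N$ \emph{good} if it has a filtration whose factors are induced modules $H^0(\lambda)$, with $\lambda$ dominant. For $p=0$ every module is good. We need the following standard facts.

\begin{enumerate}
\item[(G1)] If $N$ is good, then $\dim N^H=\int_{H_c}\ch N$. This follows from \cite[II.4.16]{Jan} and Weyl's character formula \cite[II.5.10]{Jan}.
\item[(G2)] Direct sums, direct summands and tensor products of good modules are good \cite[II.4.16, II.4.21]{Jan}. The natural module $V_i$ of $SL_{d_i}$ and its dual are good, and hence so is $B=\bigoplus_i V_i\otimes V_i^*$.
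\item[(G3)] If $\lambda$ and all the sums $\lambda+\mu$, with $\mu$ a weight of $N$, are dominant, then $H^0(\lambda)\otimes N$ is good. This follows from the tensor identity and Kempf's vanishing theorem \cite[II.4.5]{Jan}.
\item[(G4)] For $p>0$ the Steinberg module $\St_r=H^0((p^r-1)\rho)$ is simple and self-dual \cite[II.3.18]{Jan}, and so it is an indecomposable tilting module. If $\lambda$ is a $p$-regular partition of $m$ with at most $k$ parts, the indecomposable tilting $SL_k$-module of highest weight $\lambda$ is a direct summand of the $m$th tensor power of the natural module \cite{Erd,Mat}.
\end{enumerate}

\begin{lemma}[Key lemma]\label{key}
For every adjoint $H$-module $N$,
\[
\dim N\langle n\rangle^H=(\dim N+o(1))\,\omega_n .
\]
\end{lemma}

\begin{proof}
The form $\sum_i\tr(x_iy_i)$ identifies $B^*$ with $B$, so $N\langle n\rangle\cong N\otimes B^{\otimes n}$. The character of $B$ is $\beta(g)=\sum_i|\tr g_i|^2$. We first prove that, for some $\theta<d$,
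\begin{equation}\label{approx}
\dim(N\otimes B^{\otimes n})^H=\int_{H_c}\ch N\cdot\beta^n+O(\theta^n).
\end{equation}
If $p=0$ or $H$ is trivial there is no error term. Otherwise use (G3) to choose $r$ such that $\St_r\otimes N$ is good. For the factor $SL_{d_i}$, the weight $(p^r-1)\rho$ is the partition $(p^r-1)(d_i-1,\ldots,1,0)$, of size $m_i$ say. Its parts are distinct, so it is $p$-regular. By (G4), the module $T=\St_r\otimes\St_r^*$ is a direct summand of $\bigotimes_i(V_i\otimes V_i^*)^{\otimes m_i}$. Hence
\[
B^{\otimes m}=T\oplus T',\qquad m=\textstyle\sum_i m_i .
\]
By (G2), the modules $T$, $T'$ and $T\otimes N$ are good.

Write $n=Lm+n'$ with $0\le n'<m$ and expand $N\otimes B^{\otimes n'}\otimes(T\oplus T')^{\otimes L}$. Every summand which contains a factor $T$ is good, so (G1) applies to it. The one remaining summand has dimension $O((d^m-1)^{n/m})$. This dimension bounds both the number of its invariants and the integral of its character, and \eqref{approx} follows.

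The function $\beta$ takes its values in $[0,d]$, and equals $d$ exactly on the center of $H_c$. So the measures $\beta^n\,dg$, normalized to have mass one, concentrate on the center. There $\ch N=\dim N$, since $N$ is adjoint. Consequently
\[
\int_{H_c}\ch N\cdot\beta^n=(\dim N+o(1))\int_{H_c}\beta^n .
\]
Finally,
\[
\int_{H_c}\beta^n=\sum_{n_1+\cdots+n_q=n}\binom n{n_1,\ldots,n_q}\prod_{i=1}^qu_{d_i}(n_i),\qquad u_k(n)=\int_{SU(k)}|\tr g|^{2n}\,dg .
\]
By Schur--Weyl duality over $\mathbb C$, the number $u_k(n)$ is the sum of the squared degrees of the irreducible characters of $S_n$ with at most $k$ rows. Regev \cite{Reg81} proved that $u_k(n)\simeq\alpha_kn^{(1-k^2)/2}k^{2n}$. Outside an exponentially small part of the multinomial sum, each $n_i/n$ is as close as we please to $d_i^2/d$. So the sum is asymptotic to $\omega_n$; this last step is the estimate of Beckner and Regev \cite{BeR}.
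\end{proof}

To pass from $H$ to $G$, let $\Nm=\sum_{\pi\in\Sigma}\pi$. This operator acts on $N\langle n\rangle^H$ for every $G$-module $N$.

\begin{corollary}\label{norm}
Let $N$ be a $G$-module which is adjoint as an $H$-module. Then both $N\langle n\rangle^G$ and $\Nm(N\langle n\rangle^H)$ have dimension $(\dim N/|\Sigma|+o(1))\,\omega_n$.
\end{corollary}

\begin{proof}
The space $N\langle n\rangle^H$ is the direct sum of the spaces $\Hom_H(B_{i_1}\otimes\cdots\otimes B_{i_n},N)$. Those for which $(i_1,\ldots,i_n)$ omits one of $1,\ldots,q$ have total dimension $O((d-1)^n)$. The others are permuted freely by $\Sigma$, so their sum is a free $F\Sigma$-module. In a free module the invariants coincide with the image of $\Nm$, and their dimension is that of the module divided by $|\Sigma|$.
\end{proof}

\begin{theorem}[Upper bound]\label{upper}
$c_n(A)\le(1+o(1))\Lambda_n$.
\end{theorem}

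\begin{proof}
Combine Lemmas \ref{red1} and \ref{red2} with Corollary \ref{norm}. For each $B$, the terms with $j<s(B)$ are $O(1/n)$ times the term with $j=s(B)$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

We have to realize almost all invariants counted above by ordinary polynomials. We begin with a polynomial that absorbs every invariant of a matrix algebra.

\begin{lemma}\label{absorb}
For every $k$ there is a multilinear polynomial $K$ whose values span $M_k(F)$ and which has the following property. If $\psi$ is a multilinear conjugation invariant scalar function of any number of new matrix variables, then $\psi K$ agrees on $M_k(F)$ with a multilinear polynomial $K_\psi$.
\end{lemma}

\begin{proof}
For $\sigma\in S_m$ let $\tr_\sigma$ be the trace of $\sigma\circ(x_1\otimes\cdots\otimes x_m)$ on $V^{\otimes m}$, where $V=F^k$. It is a product of traces of words, one for each cycle of $\sigma$. In every characteristic the functions $\tr_\sigma$ span the multilinear invariants \cite{DP}.

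Suppose a multilinear polynomial $f$ is alternating in $x_1,\ldots,x_{k^2}$ as a function on $M_k(F)$. The operator $x\mapsto uxv$ has trace $\tr(u)\tr(v)$, so
\[
\sum_{a=1}^{k^2}f(x_1,\ldots,ux_av,\ldots,x_{k^2})=\tr(u)\tr(v)\,f(x_1,\ldots,x_{k^2}).
\]
The result is again alternating, and the step can be repeated. We apply it to the Capelli polynomial $f=\Alt_{\{x_a\}}(v_0x_1v_1\cdots x_{k^2}v_{k^2})$, whose values span $M_k(F)$. It follows that $\psi f$ is a multilinear polynomial whenever $\psi$ is a multilinear product of an even number of traces.

To remove the parity condition, let $h$ be the sum of the $\tr_\sigma$ over the even permutations $\sigma\in S_{k+1}$. The antisymmetrizer vanishes on $V^{\otimes(k+1)}$, so $h$ is also the sum over the odd permutations. Thus $h$ is a sum of products of an even number of traces, and also a sum of products of an odd number of traces. Moreover $h\ne0$. Indeed, take a basis tensor of $V^{\otimes(k+1)}$ in which all $k$ basis vectors occur. Its stabilizer contains no even permutation except the identity, so the sum of its images under the even permutations is nonzero.

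Hence $h\psi f$ is a multilinear polynomial for every $\psi$. Take for $K$ a polynomial which agrees with $hf$.
\end{proof}

Fix $B\in\mathcal B$, and write $s=s(B)$ and $\Gamma=\Gamma_s(B)$. Let $X_0,X_1,\ldots,X_s$ be disjoint sets of $d$ variables. Split each $X_j$ into parts $X_{j,1},\ldots,X_{j,q}$ with $|X_{j,i}|=d_i^2$. If $X_{j,i}=\{x_1,\ldots,x_l\}$, put
\[
w_{j,i}=v_0x_1v_1\cdots x_lv_l ,
\]
where the \emph{separators} $v_a$ are new variables for each pair $(j,i)$. Let $K_i$ be the polynomial of Lemma \ref{absorb} for $k=d_i$, again in new variables.

\begin{definition}\label{def:seed}
Let $g$ be a multilinear monomial in $y_1,\ldots,y_s$, $z_1,\ldots,z_q$ and any number of further variables. Substitute $z_i=K_i\,w_{0,i}w_{1,i}\cdots w_{s,i}$ in $g$, and apply
\[
\Alt_{X_0}\Alt_{X_1\cup\{y_1\}}\cdots\Alt_{X_s\cup\{y_s\}} .
\]
The resulting polynomial $f$ is called a \emph{seed}. Its variables other than $y_1,\ldots,y_s$ are called \emph{auxiliary}.

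Let $\psi=\psi_1\cdots\psi_q$, where $\psi_i$ is a multilinear invariant of $B_i$ and the $\psi_i$ involve disjoint sets of new variables. We denote by $f[\psi]$ the polynomial obtained in the same way with $(K_i)_{\psi_i}$ in place of $K_i$.
\end{definition}

We regard such a $\psi$ as a multilinear function on $B$, by projecting the variables of $\psi_i$ to $B_i$. Functions of this kind span the space of all multilinear $H$-invariant scalar functions on $B$. For $\psi=1$ we take $f[\psi]=f$.

\begin{lemma}\label{frame}
Let $B'$ be a $d$-dimensional semisimple subalgebra of some algebra, with at least $q$ simple factors $B'_l$. Consider a nonzero evaluation of $f[\psi]$ in which each variable of each $w_{0,i}$ lies in one of these factors. Then $B'$ has exactly $q$ factors, and there is a permutation $\pi$ such that the separators of $w_{0,i}$ lie in $B'_{\pi(i)}$ and $\dim B'_{\pi(i)}=d_i^2$. In particular $B'\cong B$.
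\end{lemma}

\begin{proof}
By alternation the values of $X_0$ form a basis of $B'$, so exactly $\dim B'_l$ of them lie in $B'_l$. For some permutation $\tau$ of $X_0$, all the words $\tau(w_{0,i})$ have nonzero values. All variables of $\tau(w_{0,i})$ then lie in a single factor $B'_{\pi(i)}$. Every factor of $B'$ occurs and there are at least $q$ of them, so $\pi$ is a bijection. Counting the elements of $X_0$ in each factor gives the dimensions.
\end{proof}

Substitute elements of $B$ for all variables of $f[\psi]$ except $y_1,\ldots,y_s$. The resulting generalized polynomial is a sum of full monomials, because of $X_0$. It is proper, because each $X_j\cup\{y_j\}$ is an alternating set of size $d+1$. We thus obtain a $G$-equivariant multilinear map $\overline{f[\psi]}$ from a power of $B$ to $\Gamma$.

Let $f^\circ$ be the map obtained from $\overline f$ by first projecting the variables of $K_i$ to $B_i$, for every $i$. It is $H$-equivariant, and
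\begin{equation}\label{normformula}
\overline{f[\psi]}=\Nm(\psi f^\circ).
\end{equation}
To check this, evaluate on elements of the simple factors of $B$. The polynomial $(K_i)_{\psi_i}$ stands next to the first separator of $w_{0,i}$. By Lemma \ref{frame}, the left side therefore vanishes unless there is $\pi\in\Sigma$ such that, for all $i$, the variables of $(K_i)_{\psi_i}$ lie in $B_{\pi(i)}$. For $\pi=1$ it equals $\psi f^\circ$ by Lemma \ref{absorb}. The other cases follow from $G$-equivariance.

\begin{lemma}\label{span}
The values of the maps $f^\circ$, as $f$ runs over all seeds, span $\Gamma$.
\end{lemma}

\begin{proof}
If $\xi\in\Gamma$, then so is $e_{l_0}\xi(e_{l_1}y_1e_{r_1},\ldots,e_{l_s}y_se_{r_s})$ for any indices in $\{0,\ldots,q\}$, and $\xi$ is the sum of these elements. It therefore suffices to treat a nonzero $\xi\in\Gamma$ represented by a generalized polynomial with
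\[
\xi=e_{l_0}\,\xi(e_{l_1}y_1e_{r_1},\ldots,e_{l_s}y_se_{r_s}).
\]
Let $1\le i\le q$ and $i\ne l_0$. In a fixed nonzero monomial of $\xi$, the first coefficient from $B_i$ is preceded by a variable $y_{j(i)}$ with $l_{j(i)}\ne r_{j(i)}=i$. Define $\xi^*(y;z_1,\ldots,z_q)$ by making all the substitutions
\[
y_{j(i)}\mapsto e_{l_{j(i)}}\,y_{j(i)}\,e_i\,z_i
\]
and, if $l_0\ne0$, multiplying on the left by $z_{l_0}$. Then $\xi^*(y;e_1,\ldots,e_q)=\xi$. Furthermore:
\begin{quote}
$(*)$ for every $\phi\in E(B)$, the function $(\xi^*)^\phi$ vanishes whenever some $y_j$ takes a value in $\phi(B)$, whatever the values of the other variables in $A_\phi$.
\end{quote}
For $j=j(i)$ this holds because $e_{l_j}Be_i=0$. For any other $j$ it holds because $\xi$ is proper.

Since $B^+=F+B$, we can write $\xi^*=\sum_\mu c_\mu\,g_\mu(b_\mu;y;z)$. Here $c_\mu\in F$, each $g_\mu$ is an ordinary multilinear monomial, and $b_\mu$ is a tuple of elements of $B$ substituted for its further variables. Let $f_\mu$ be the seed built from $g_\mu$.

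We evaluate the further variables of $f_\mu$ on $b_\mu$. For the remaining auxiliary variables we use the following linear combination of evaluations, the same for all $\mu$.
\begin{itemize}
\item For $K_i$, take a combination of evaluations in $B_i$ with total value $e_i$.
\item Evaluate $X_{j,i}$ on the matrix units of $B_i$, and the inner separators of $w_{j,i}$ on the matrix units of $B_i$ which link consecutive ones. Choose matrix units for the two outer separators so that $w_{j,i}$ becomes a diagonal matrix unit, and sum over the $d_i$ choices.
\end{itemize}
In this way $w_{j,i}$ has total value $e_i$. Only one matrix unit of $B$ fits between two consecutive separators. So any nontrivial permutation of $X_j$ annihilates some $w_{j,i}$.

Now expand the alternations in $\sum_\mu c_\mu f_\mu$. Each term is a signed evaluation of $\xi^*$. The terms in which some $y_j$ is moved vanish by $(*)$, since an element of $B$ then occupies its place. The terms which fix all $y_j$ but permute some $X_j$ vanish by the choice of separators. What remains is $\xi^*(y;e_1,\ldots,e_q)=\xi$. The variables of $K_i$ were evaluated in $B_i$, so this is a combination of values of the maps $f_\mu^\circ$.
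\end{proof}

For $n\ge m_0$, let $\mathcal M_{n,m_0}\subseteq\Gamma\langle n\rangle^H$ be the span of all the products $\psi f^\circ$. Here $f$ is a seed whose auxiliary variables occupy some of the first $m_0$ arguments, and $\psi$ is an $H$-invariant scalar function of all the remaining arguments. This space grows with $m_0$.

\begin{l1emma}\label{dense}
\end{l1emma}
\begin{lemma}\label{density}
For every $\delta>0$ there is $m_0$ such that $\mathcal M_{n,m_0}$ has codimension at most $(\delta+o(1))\,\omega_n$ in $\Gamma\langle n\rangle^H$.
\end{lemma}

\begin{proof}
Let $r=\dim\Gamma$. By Lemma \ref{span} there are seeds $f_1,\ldots,f_r$, with disjoint sets $U_1,\ldots,U_r$ of auxiliary variables, such that
\[
D=\det(f_1^\circ,\ldots,f_r^\circ)
\]
is a nonzero multilinear function of the variables $U=U_1\cup\cdots\cup U_r$. Put $m=|U|$. Cramer's rule gives, for every $\xi\in\Gamma$,
\begin{equation}\label{cramer}
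D\cdot\xi=\sum_{a=1}^r\det(f_1^\circ,\ldots,f_{a-1}^\circ,\xi,f_{a+1}^\circ,\ldots,f_r^\circ)\,f_a^\circ .
\end{equation}
The $a$th coefficient is a multilinear function of $U\setminus U_a$.

Take $m_0=Lm$, and divide the first $m_0$ arguments into $L$ copies of $U$. Multiplication by the various copies of the $f_a^\circ$ defines an $H$-map
\[
\Theta:\;N=\bigoplus_{l=1}^L\bigoplus_{a=1}^r(B^*)^{\otimes(m_0-|U_a|)}\longrightarrow\Gamma\otimes(B^*)^{\otimes m_0}.
\]
By \eqref{cramer} its image contains every element divisible by one of the $L$ copies of $D$. Its cokernel is thus a quotient of $\Gamma\otimes\bigl((B^*)^{\otimes m}/FD\bigr)^{\otimes L}$, and
\[
\rank\Theta\ge r\bigl(d^{m_0}-(d^m-1)^L\bigr).
\]
The map $\Theta$ sends $N\langle n-m_0\rangle^H$ into $\mathcal M_{n,m_0}$, with kernel $(\ker\Theta)\langle n-m_0\rangle^H$. Applying Lemma \ref{key} to both $N$ and $\ker\Theta$, we obtain
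\[
\dim\mathcal M_{n,m_0}\ge(\rank\Theta+o(1))\,\omega_{n-m_0}\ge\bigl(r-r(1-d^{-m})^L+o(1)\bigr)\omega_n .
\]
Since $\dim\Gamma\langle n\rangle^H\simeq r\omega_n$, it suffices to take $L$ large.
\end{proof}

It remains to vary $B$ and the positions of the variables $y_j$.

\begin{theorem}[Lower bound]\label{lower}
$c_n(A)\ge(1-o(1))\Lambda_n$.
\end{theorem}

\begin{proof}
Fix $\delta>0$, and choose $m_0$ as in Lemma \ref{density} for all $B\in\mathcal B$ at once. Consider the pairs $(B,S)$ with $B\in\mathcal B$, $S\subseteq\{m_0+1,\ldots,n\}$ and $|S|=s(B)$.

Let $P_{B,S}\subseteq P_n(A)$ be spanned by the polynomials $f[\psi]$, with $f$ a seed for $B$, in which $y_1,\ldots,y_{s(B)}$ occupy the positions $S$ in increasing order and the auxiliary variables of $f$ lie among the first $m_0$ positions. Let $\rho_{B,S}$ be the linear map on $P_n(A)$ which records, for all $\phi\in E(B)$, the values on tuples with entries in $J$ at the positions $S$ and in $\phi(B)$ elsewhere.

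By Lemma \ref{finite}, an element of $P_{B,S}$ is killed by $\rho_{B,S}$ exactly when its associated map to $\Gamma_{s(B)}(B)$ is zero. Using \eqref{normformula}, Lemma \ref{density} and Corollary \ref{norm}, we get
\begin{equation}\label{diag}
\dim\rho_{B,S}(P_{B,S})=\dim\Nm(\mathcal M_{n-s(B),m_0})\ge\Bigl(\frac{\gamma(B)}{|\Sigma(B)|}-\delta-o(1)\Bigr)\omega_{n-s(B)}(B).
\end{equation}
The middle term does not depend on $S$.

We claim that $\rho_{B',S'}(P_{B,S})=0$ whenever $(B',S')\ne(B,S)$ and $B'$ has at least as many simple factors as $B$. In the evaluations recorded by $\rho_{B',S'}$, the first $m_0$ variables lie in $\phi(B')$, and by linearity we may take each of them in a simple factor. If $B'\ne B$, the claim is Lemma \ref{frame}. If $B'=B$, then $S$ and $S'$ are distinct sets of the same size, so some $y_j$ occupies a position outside $S'$. The alternating set $X_j\cup\{y_j\}$ then receives $d+1$ elements of the $d$-dimensional space $\phi(B)$, and the value is zero.

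Order the pairs by the number of simple factors of $B$. By the claim, the linear map
\[
(\rho_{B',S'}):\bigoplus_{(B,S)}P_{B,S}\longrightarrow\bigoplus_{(B',S')}\rho_{B',S'}(P_n(A))
\]
is block triangular. Its rank is at least the sum of the ranks \eqref{diag} of its diagonal blocks. It factors through $P_n(A)$, and so
\[
c_n(A)\ge\sum_{B\in\mathcal B}\binom{n-m_0}{s(B)}\Bigl(\frac{\gamma(B)}{|\Sigma(B)|}-\delta-o(1)\Bigr)\omega_{n-s(B)}(B).
\]
Compare with \eqref{Lambda}, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

The two bounds now give the main result.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
After extending scalars, Theorem \ref{kemer} provides a finite dimensional algebra $A$ with $c_n(A)=c_n(W)$ for all $n$. It is not nilpotent, since nilpotency is expressed by a multilinear identity. Theorems \ref{upper} and \ref{lower} give
\[
c_n(W)\simeq\Lambda_n\simeq Cn^td^n .
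\]
Part (1) of the corollary follows from Lemma \ref{basic}, and part (2) from \eqref{UT}. In part (3) the condition is necessary by Lemma \ref{finite}. It is sufficient by the triangular examples of subsection \ref{sec:examples}, which are defined over the prime field.
\end{proof}

\end{document}
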